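# On the Secure Degrees of Freedom of an Arbitrary MIMO Gaussian Wiretap Channel with a Cooperative Jammer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the MIMO Gaussian wiretap channel with a multi-antenna helper, with no rank or genericity condition on the four channel matrices. We give a closed-form upper bound $\bar d$ on the secure degrees of freedom (s.d.o.f.), and prove that it is attained if and only if a matrix pencil attached to the channel has no large rank drop at a rational number other than 0 and 1. If such a drop occurs at a rational of height $h$, the s.d.o.f. fall short of $\bar d$ by an amount that lies between two negative powers of $h$. When the legitimate receiver has at most two antennas and the rational is bounded away from zero, this loss is $h^{-1+o(1)}$. For almost every channel, we also determine the secrecy capacity up to a term that stays bounded as the power grows.

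## I. Introduction

The secrecy capacity of a wiretap channel was introduced by Wyner [1] and characterized in [2]. A helper that jams the eavesdropper can increase it [3]. For multi-antenna terminals, Li, Chen, Fang and Petropulu [4] reduced the s.d.o.f. of proper Gaussian signaling to a subspace alignment problem, which they solved for generic channel matrices.

Other signals can do better. With single antennas, He and Yener [5] obtained positive s.d.o.f. on all fully connected nondegraded channels. They achieved $1/2$ when the cross-ratio of the gains is an algebraic irrational, and $1/2-O(1/\log h)$ when it is an integer $h$. Xie and Ulukus [6] proved that $1/2$ is the exact value for almost all gains, and finer scalar results appear in [7], [8]. The closest work to ours is that of Nafea and Yener [9]. They determined the s.d.o.f. for all antenna numbers and almost all complex channel matrices, using structured signals when the value is not an integer.

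In this paper we treat every real or complex channel. The results, collected in Theorem 1 and its corollaries, go beyond [4] and [9] in three ways.

1. We give a rank formula $\bar d$, and a necessary and sufficient condition for the s.d.o.f. to equal it.
2. On the remaining channels we prove a strict loss for all codes. We bound it from both sides, with matching exponents in the case described in the abstract.
3. Outside an explicit null set, we replace the error $o(\log P)$ by $O(1)$. Improper Gaussian signals achieve this on almost every complex channel, so structured signals are not needed there.

We do not obtain the exact value of the loss in item 2.

We should point out the origin of several ideas. A loss at rational gains was found for interference channels in [10] and studied through entropy in [11]. Recently, [12] showed that a cross-ratio governs a computation problem over finite fields. Asymmetric complex signaling comes from [13], and was applied to the scalar helper channel in [5]. Our first converse extends those of [6], [9]. Our second converse uses the entropy sumset calculus [14], binary expansion of dilates as in [15], and pigeonholing over repeated convolutions as in [16].

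Section II gives the model. Section III constructs scalar schemes, and Section IV treats the general channel. Sections V and VI contain examples and conclusions. The longer proofs are in the appendices.

*Notation:* Logarithms are to base 2. A rational $p/q$ is written in lowest terms with $q>0$, and its *height* is $\max\{|p|,q\}$. A prime on a random variable denotes an independent copy. For independent discrete random vectors we write
$$\langle Y:N\rangle\triangleq H(Y+N)-H(N)=I(Y;Y+N),$$
and say that $N$ *absorbs* $Y$ when this is small. Unless stated otherwise, implied constants may depend on the channel but not on the power.

## II. System Model and Problem Statement

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. The source, legitimate receiver, eavesdropper and helper have $N_a,N_b,N_e$ and $N_j$ antennas. The received signals are
$$\mathbf y_d=\mathbf H_1\mathbf x+\mathbf G_2\mathbf j+\mathbf n_d,\qquad \mathbf y_e=\mathbf G_1\mathbf x+\mathbf H_2\mathbf j+\mathbf n_e. \tag{1}$$
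The noises are standard Gaussian. The matrices over $\mathbb F$ are arbitrary, fixed and known to all terminals.

A code of length $T$ and rate $R$ maps a uniform message $M$ stochastically to a sequence $X$. The helper sends any random sequence $J$ independent of $(M,X)$. The total average power is at most $P\ge2$. The secrecy capacity $C_s(P)$ is the supremum of the rates for which the error probability and $I(M;Y_e)/T$ can be made to vanish.

By [2] (see [5, Remark 2] for the power constraint), the rate
$$I(v;\mathbf y_d)-I(v;\mathbf y_e) \tag{2}$$
is achievable whenever $(v,\mathbf x)$ is independent of $\mathbf j$ and the power constraint holds. The objective $R_d-R_e$ of [4] is (2) with $v=\mathbf x$ and proper Gaussian inputs.

Put $\ell=\frac12\log P$ for real channels and $\ell=\log P$ for complex ones. Let $\underline D$ and $\overline D$ be the lower and upper limits of $C_s(P)/\ell$ as $P\to\infty$. When they agree, their common value is the s.d.o.f.

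## III. Helper-Assisted Scalar Wiretap Channel

Fix a real $\tau\notin\{0,1\}$. A *constellation* is a finitely supported triple $(v,x,j)$ with $x,j\in\mathbb R^K$ and $j$ independent of $(v,x)$. Its outputs and its *gain* are
$$y=\tau x+j,\qquad z=x+j,\qquad g=I(v;y)-I(v;z).$$
Let $n_0$ be Gaussian noise of any fixed variance. Let $R_\tau(N)$ be the supremum of $I(v;y+n_0)-I(v;z)$ over constellations with $K=1$ and $|x|,|j|\le N$. Put
$$d_\tau=\liminf_{N\to\infty}R_\tau(N)/\log N.$$

### A. Secrecy rates from finite constellations

**Proposition 1.** *Every constellation with $H(y)>0$ satisfies $d_\tau\ge g/H(y)$. Moreover:*

1. *$d_\tau>0$;*
2. *$d_\tau\ge1/2$ if $\tau$ is irrational;*
3. *$R_\tau(N)\ge\frac12\log N-O(1)$ if $\tau$ is irrational and not a Liouville number.*

*Proof:* See Appendix A. ∎

### B. Rational cross-ratios

Layered schemes as in [5] leak a constant number of bits per layer through the carries in $x+j$. We let the source add dummy digits that hide these carries from the eavesdropper. At the legitimate receiver, the dummy digits are absorbed by the jamming signal.

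**Proposition 2.** *Let $\tau=p/q$ and $h_0=\max\{|p|,\sqrt q\}$. For an absolute constant $C$,*
$$d_\tau\ge\frac12-\frac{C}{h_0\log 2h_0}.$$

*Proof:* See Appendix B. ∎

## IV. Helper-Assisted MIMOME Wiretap Channel

### A. Spatial alignment for arbitrary matrices

The pairs of beamformers that align at the eavesdropper form the space
$$\mathcal K=\{(\mathbf v,\mathbf w):\mathbf G_1\mathbf v=\mathbf H_2\mathbf w\}.$$
On $\mathcal K$ define $A(\mathbf v,\mathbf w)=\mathbf H_1\mathbf v$ and $B(\mathbf v,\mathbf w)=\mathbf G_2\mathbf w$. For $t\in\mathbb F$, let
$$\mathcal N=A\mathcal K+B\mathcal K,\quad \mathcal M=A(\ker B),\quad \mathcal S_t=(A-tB)\mathcal K,\quad \mathcal S_\infty=\mathcal M+B\mathcal K.$$
Write $n=\dim\mathcal N$, $m=\dim\mathcal M$ and $r(t)=\dim\mathcal S_t$. Our formula is
$$\boxed{\ \bar d=\min\Big\{r(0),\ r(1),\ r(\infty),\ \frac{n+m}{2}\Big\}.\ } \tag{3}$$

For $s\ne t$, the spaces $\mathcal S_s$ and $\mathcal S_t$ both contain $\mathcal M$ and together span $\mathcal N$. Hence
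$$r(s)+r(t)\ge n+m. \tag{4}$$

**Definition 1.** A *resonance* is a real number $\tau\notin\{0,1\}$ with $r(\tau)<(n+m)/2$.

By (4), a channel has at most one resonance. If it has one, then $\bar d=(n+m)/2$, and we put
$$e=n+m-2r(\tau),\qquad \rho=r(\tau)-m,\qquad \kappa=\max\{1+2\rho/e,\ 4\rho/e\}. \tag{5}$$

Viewing a complex channel as a real one doubles $n$, $m$ and $r(t)$ for $t\in\mathbb R\cup\{\infty\}$. So does taking two uses of a real channel. We call either operation *doubling*. It preserves $\tau$ and $\kappa$.

**Lemma 1.** *Let $k\ge0$ be an integer with $m+2k\le n$ and $m+k\le r(t)$ for all $t\in\mathbb F\cup\{\infty\}$. Then there are $s_1,\dots,s_k\in\mathcal K$ such that the $2k$ vectors $As_i,Bs_i$ are linearly independent modulo $\mathcal M$.*

This lemma solves the alignment problem [4, eq. (30)] for all matrices.

**Proposition 3.** *The maximum of $\operatorname{rank}\mathbf H_1\mathbf V$, subject to $\operatorname{span}(\mathbf G_1\mathbf V)\subset\operatorname{span}(\mathbf H_2\mathbf W)$ and $\operatorname{span}(\mathbf G_2\mathbf W)\cap\operatorname{span}(\mathbf H_1\mathbf V)=\{0\}$, equals*
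$$\min\Big\{\min_{t\in\mathbb F\cup\{\infty\}}r(t),\ \Big\lfloor\frac{n+m}2\Big\rfloor\Big\}.$$

*Proof of Lemma 1 and Proposition 3:* See Appendix C. ∎

### B. Upper bounds on the secrecy capacity

**Proposition 4.** *Every channel satisfies $C_s(P)\le\bar d\,\ell+O(1)$.*

*Proof:* See Appendix D. ∎

A code of rate close to $(n+m)\ell/2$ must meet two conditions. The source signal must absorb the jamming at the eavesdropper, and the jamming must absorb the encoder's private randomness at the legitimate receiver. The next lemma is used to show that these conditions conflict at a rational resonance.

**Lemma 2.** *For $\sigma>0$ and $0<\delta<1$ there is $C=C(\sigma,\delta)$ with the following property. Let $s\ne0$ be a rational of height $h$, let $\Lambda>0$, and let $U,W$ be independent random vectors with rational entries such that*
$$H(U)\le\Lambda,\qquad \langle W:U\rangle\le\Lambda/(Ch^{2\sigma+\delta}).$$
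*Then there is a finite sum $V=\sum_ic_iW_i$ of independent copies of $W$, with positive integer coefficients and $c_1=1$, such that*
$$\langle V:U\rangle\le\delta\Lambda, \tag{6}$$
$$\langle sV':V\rangle\le\frac{H(V)-H(W)}{\sigma}+\delta\Lambda, \tag{7}$$
$$\langle sW':W\rangle\le\frac{H(V)-H(W)}{\min\{1,\sigma\}}+\delta\Lambda. \tag{8}$$
*The same holds when all entropies, copies and independence statements are conditional on a discrete random variable.*

*Proof:* See Appendix E. ∎

**Proposition 5.** *Let $\tau$ be a resonance and let $\kappa'>\kappa$. There is $c>0$, depending only on $\kappa'$ and $N_b$, such that*
$$C_s(P)\le(\bar d-ch^{-\kappa'})\,\ell+O(\log 2h)$$
*whenever some rational $s\neq0$ of height $h$ satisfies $|s-\tau|\le P^{-1/2}$. The implied constant does not depend on $s$.*

*Proof:* See Appendix F. ∎

### C. Maximal achievable secure degrees of freedom

**Theorem 1.** *For every real or complex channel (1), exactly one of the following holds.*

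**(a)** *There is no resonance. Then $C_s(P)=\bar d\,\ell+O(1)$. This is achieved by Gaussian inputs, allowed to be improper if $\mathbb F=\mathbb C$ and to span two channel uses if $\mathbb F=\mathbb R$.*

**(b)** *There is an irrational resonance $\tau$. Then the s.d.o.f. equal $\bar d$. The gap $\bar d\,\ell-C_s(P)$ is bounded if $\tau$ is not a Liouville number. It is unbounded if, for some $\kappa'>\kappa$, infinitely many rationals satisfy $|\tau-p/q|\le\exp(-q^{\kappa'})$.*

**(c)** *There is a rational resonance $\tau=p/q$, of height $h$. Then $r(\tau)<\underline D\le\overline D<\bar d$. For every $\kappa'>\kappa$,*
$$\frac{c}{h^{\kappa'}}\le\bar d-\overline D\le\bar d-\underline D\le\frac{Ce}{h_0\log2h_0},\qquad h_0=\max\{|p|,\sqrt q\}, \tag{9}$$
*where $C$ is absolute and $c>0$ depends only on $\kappa'$ and $N_b$.*

*Proof:* The upper bounds on $C_s$ are Propositions 4 and 5. In (c), take $s=\tau$. For the last claim of (b), take $s=p/q$, $\sqrt P=\exp(q^{\kappa'})$ and an exponent $\kappa''\in(\kappa,\kappa')$. Since $h=O(q)$, the gap is at least $c'q^{\kappa'-\kappa''}-O(\log q)$ with $c'>0$.

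For achievability, consider a real channel. A *stream* along $s=(\mathbf v,\mathbf w)\in\mathcal K$ consists of the signals $x\mathbf v$ and $j\mathbf w$. It contributes $xAs+jBs$ at the legitimate receiver and $(x+j)\mathbf G_1\mathbf v$ at the eavesdropper. For independent streams $(v_i,x_i,j_i)$, the rate (2) is therefore at least
$$\sum_i\big[I(v_i;\mathbf y_d)-I(v_i;x_i+j_i)\big].$$

Use $m$ vectors of $\ker B$ whose images under $A$ span $\mathcal M$, together with $k$ vectors from Lemma 1. The receiver can isolate each $x_i$ by zero forcing. Take $v_i=x_i$, and let $x_i,j_i$ be Gaussian with equal variance proportional to $P$. Each of these $m+k$ streams then contributes $\frac12\log P-O(1)$.

In case (a), the doubled channel satisfies the hypotheses of Lemma 1 over $\mathbb R$ with $2\bar d$ streams in total. This proves (a).

In cases (b) and (c), doubling lets us assume that the channel is real. By (4), Lemma 1 applies with $k=\rho$. The images of the chosen $m+\rho=r(\tau)$ vectors under $A-\tau B$ are independent. These vectors and $\ker(A-\tau B)$ therefore span $\mathcal K$.

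Consequently, there are $u_1,\dots,u_e\in\ker(A-\tau B)$ such that the $Bu_i$ complete the $m+2\rho$ received directions to a basis of $\mathcal N$. A stream along $u_i$ is received as $(\tau x+j)Bu_i$. Zero forcing now gives, for some $c_0>0$,
$$C_s(P)\ge r(\tau)\,\ell+e\,R_\tau(c_0\sqrt P)-O(1).$$
Since $\bar d=r(\tau)+e/2$, Propositions 1 and 2 give the remaining claims. ∎

**Corollary 1.** *The s.d.o.f. equal $\bar d$ if and only if there is no rational resonance. The Gaussian rates $R_d-R_e$, with improper signals and symbol extensions allowed, are optimal in degrees of freedom if and only if there is no resonance at all.*

*Proof:* It remains to bound the Gaussian rates at a resonance. Replacing $\mathbf G_2$ by $\tau\mathbf G_2$ changes each log-determinant in $R_d$ by $O(1)$ per channel use, uniformly in the covariances. It also turns $r(1)$ into $r(\tau)$. Proposition 4 for the new channel gives $R_d-R_e\le r(\tau)\ell+O(1)$, whereas $\underline D>r(\tau)$. ∎

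**Corollary 2.** *For all antenna numbers, almost every channel satisfies $C_s(P)=\bar d\,\ell+O(1)$. Almost every complex channel is in case (a).*

*Proof:* Replacing $\mathbf G_2$ by $\lambda\mathbf G_2$, with $\lambda\ne0$, preserves $n$ and $m$ and turns $r(t)$ into $r(\lambda t)$. By (4), a resonance of the new channel can only be $t_0/\lambda$ for one fixed $t_0\ne0$. This is nonreal for almost every complex $\lambda$. It is irrational and not Liouville for almost every real $\lambda$. Apply Fubini's theorem. ∎

**Corollary 3.** *Fix $\tau_0>0$. Uniformly over channels with $N_b\le2$ and a rational resonance of height $h$ with $|\tau|\ge\tau_0$, both $\underline D$ and $\overline D$ equal*
$$\bar d-h^{-1+o(1)}\qquad(h\to\infty).$$

*Proof:* Here $2\rho<n-m\le2$, so $\rho=0$ and $\kappa=1$. Also $h_0\ge\min\{1,\tau_0\}h$. Apply (9). ∎

## V. Examples

Consider single antennas with nonzero gains, and put $\tau=\mathbf H_1\mathbf H_2/(\mathbf G_1\mathbf G_2)$. Then $n=1$, $m=0$ and $r(\tau)=0$. The formula of [4] gives zero. Theorem 1 shows that the s.d.o.f. equal $1/2$ if and only if $\tau\notin\mathbb Q$.

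Next let $\mathbf H_1=\mathbf G_1=\mathbf H_2=\mathbf I$, so that $r(t)=\operatorname{rank}(\mathbf I-t\mathbf G_2)$ for finite $t$.

| $\mathbf G_2$ | $\bar d$ | Resonance | Secure degrees of freedom |
|---|---|---|---|
| $\operatorname{diag}(2,3,5)$ | $3/2$ | none | $3/2$ |
| $\operatorname{diag}(\sqrt2,\sqrt2,5)$ | $3/2$ | $1/\sqrt2$ | $3/2$ |
| $\operatorname{diag}(2,2,5)$ | $3/2$ | $1/2$ | $1<\underline D\le\overline D<3/2$ |
| $\operatorname{diag}(1,1,5)$ | $1$ | none | $1$ |
| $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ | $1$ | none | $1$ |

In the last row, $r(\infty)$ is the only tight term of (3).

## VI. Conclusion

We have determined the s.d.o.f. of every helper-assisted MIMO wiretap channel without a rational resonance, and shown that the same formula fails for every channel with one.

Three questions remain. The exact value at a given rational resonance is unknown, and we have not shown that $\underline D=\overline D$ there. The exponents in (9) need not match when $\rho>0$ or $\tau\to0$. Finally, part (b) leaves the boundedness of the gap undecided for some Liouville numbers.

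## Appendix A: Proof of Proposition 1

We use a random projection, as in the proof of Marstrand's theorem in [17]. Consider a constellation with $\|x\|_\infty,\|j\|_\infty\le b$. Let $\mathcal Y$ be the support of $y$, let $\mathcal T\subset\mathcal Y$, and put
$$E=\max_{a\in\mathcal T}\sum_{\tilde a\in\mathcal T\setminus\{a\}}\|a-\tilde a\|_\infty^{-1}.$$
We claim that
$$R_\tau(N)\ge g-\log(1+2bKE/N)-\Pr(y\notin\mathcal T)\log|\mathcal Y|-C_0, \tag{10}$$
where $C_0$ depends only on the noise variance.

Draw $\gamma$ uniformly from $[0,N/(bK)]^K$, and send $\gamma\cdot x$ and $\gamma\cdot j$. For $a\ne\tilde a$,
$$\Pr\big(|\gamma\cdot(a-\tilde a)|<1\big)\le\frac{2bK}{N\|a-\tilde a\|_\infty}.$$
So each point of $\mathcal T$ shares its value of $\lfloor\gamma\cdot y\rfloor$ with at most $2bKE/N$ other points of $\mathcal T$ on average. By Jensen's inequality, some $\gamma$ satisfies
$$H(y\mid\lfloor\gamma\cdot y\rfloor)\le1+\Pr(y\notin\mathcal T)\log|\mathcal Y|+\log(1+2bKE/N).$$
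The entropy of $\lfloor\gamma\cdot y\rfloor$ given $\gamma\cdot y+n_0$ is bounded, and $I(v;\gamma\cdot z)\le I(v;z)$. This proves (10).

Fix a constellation and $0<\epsilon<1$, and apply (10) to $k=\lfloor(1-\epsilon)\log N/H(y)\rfloor$ independent copies of it. Take for $\mathcal T$ a typical set of size at most $N^{1-\epsilon/2}$ and probability $1-o(1)$. The minimum distance does not depend on $k$, so $E=O(|\mathcal T|)$. Hence $R_\tau(N)\ge kg-o(\log N)$. Letting $\epsilon\to0$ gives $d_\tau\ge g/H(y)$.

For the three numbered claims, take $v=x$ with $x,j$ independent and uniform on the same set. Then $g=H(y)-H(z)$.

1) For $\tau\ne-1$, the set $\{0,1\}$ gives $g=1/2$. For $\tau=-1$, the set $\{0,1,3\}$ gives $g=(2-\log3)/3>0$.

2) The set $\{0,\dots,L-1\}$ gives $H(y)=2\log L$ and $g\ge\log L-1$. Let $L\to\infty$.

3) There are $c>0$ and an integer $\mu\ge1$ such that $|\tau a_1+a_2|\ge cL^{1-\mu}$ for all $L$ and all integers $|a_1|,|a_2|<L$, not both zero. Take $K=2\mu$, $L=\lfloor N^{1/K}\rfloor$ and the set $\{0,1/L,\dots,(L-1)/L\}^K$. Then $|\mathcal Y|\le N$ and $g\ge K(\log L-1)$.

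Distinct points of $\mathcal Y$ are at distance at least $cL^{-\mu}$. Fixing $x$ and counting values of $j$ shows that a ball of radius $\epsilon$ contains a fraction at most $(2\epsilon+1/L)^K$ of $\mathcal Y$. This is $O(\epsilon^2)$ for $cL^{-\mu}\le\epsilon\le2(1+|\tau|)$. Summing over dyadic $\epsilon$ gives $E=O(N)$ for $\mathcal T=\mathcal Y$. Now apply (10). ∎

## Appendix B: Proof of Proposition 2

All implied constants in this appendix are absolute. Since $d_\tau\ge0$, we may assume that $h_0$ is large.

*Smooth digits.* For an integer $W\ge1$, let $G_W$ have mass function $a_x^2/Z$ on $\mathbb Z$, where $a_x=\max\{1-|x|/W,0\}$ and $Z=\sum a_x^2\ge W/4$. If $c$ is an independent integer variable with $|c|\le\epsilon W$ and $0<\epsilon\le1$, then
$$\langle c:G_W\rangle=O(\epsilon^2). \tag{11}$$
To see this, put $b_x=a_x^2+\epsilon^2$ for $|x|\le2W$, with sum $Z_1=Z(1+O(\epsilon^2))$. For a fixed value of $c$ we have $|a_{x-c}-a_x|\le\epsilon$, so $(a_{x-c}^2-b_x)^2\le8\epsilon^2b_x$. Thus
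$$\sum_x\frac{a_{x-c}^4}{b_x}=\sum_x\frac{(a_{x-c}^2-b_x)^2}{b_x}+2Z-Z_1\le Z(1+O(\epsilon^2)).$$
Since $D(P\|Q)\le\log\sum P^2/Q$, each of these shifts of $G_W$ has divergence $O(\epsilon^2)$ from the law $b_x/Z_1$. This gives (11).

By Bertrand's postulate, $(h_0/64,h_0/8]$ contains three primes. Their product exceeds $h_0^2\ge q$, so one of them, $L$, does not divide $q$.

Let $\mathsf v,\mathsf j,\mathsf u$ be independent. Let each of $\mathsf v$ and $\mathsf j$ be distributed as $G_L$ plus an independent uniform variable on $\{0,\dots,L-1\}$. Let $\mathsf u\sim G_{\lceil\sqrt L\rceil}$, and put $\mathsf w=\mathsf u+\mathsf j$. Then $\mathsf v,\mathsf j,\mathsf w$ are uniform modulo $L$, and $\mathsf v,\mathsf j\in(-L,2L)$. By (11),
$$H(\mathsf w)\le H(\mathsf j)+O(1/L),\qquad H(\mathsf v+\mathsf j+L\mathsf u)\le\log L+H(\mathsf u)+O(1/L). \tag{12}$$
The first bound uses $\langle\mathsf u:\mathsf j\rangle\le\langle\mathsf u:G_L\rangle$. For the second, reveal the residue modulo $L$ and take $c=\lfloor(\mathsf v+\mathsf j)/L\rfloor$.

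*The constellation.* For $1\le i\le k$, let $v_i,j_i,u_i\in\mathbb Z^d$ be independent, with i.i.d. entries distributed as above. Put $w_i=u_i+j_i$ and $\theta=L\tau$. Variables with indices outside $1,\dots,k$ are zero. Set
$$v=(v_1,\dots,v_k),\qquad x=\sum_{i=1}^k(v_i+u_i/\tau)\theta^i,\qquad j=\sum_{i=1}^kj_i\theta^i.$$
Then
$$y=\tau\sum_{i=0}^k(v_i+Lw_{i+1})\theta^i,\qquad z=\sum_{i=0}^kz_i\theta^i,\quad z_i=v_i+j_i+Lu_{i+1}.$$
The entries of $v_i+Lw_{i+1}$ have absolute value below $4L^2$. The height of $\theta$ is $\max\{L|p|,q\}\ge8L^2$. By the rational root theorem, $y$ determines every $v_i+Lw_{i+1}$.

*Restriction to cosets.* Let $\lambda=H(\mathsf j)-\log L=H(\mathsf j\mid\mathsf j\bmod L)\le\log3$. Both $H(\mathsf w\mid\mathsf v+L\mathsf w)$ and $H(\mathsf u\mid\mathsf j+L\mathsf u)$ are at most $\lambda$. In each case the unknown ranges over at most three consecutive integers, so its residue modulo $L$ determines it.

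A uniformly random linear hash whose rate exceeds the conditional entropy recovers an i.i.d. source from its side information with vanishing error [18]. Hence, as $d\to\infty$, there are surjective linear maps $\phi:\mathbb F_L^d\to\mathbb F_L^{d_1}$ with $d_1\log L=d\lambda+o(d)$ such that, for $1\le i<k$,
$$H(w_{i+1}\mid v_i+Lw_{i+1},\phi w_{i+1})=o(d),\qquad H(u_{i+1}\mid j_i+Lu_{i+1},\phi u_{i+1})=o(d). \tag{13}$$

Let $\Sigma$ be the list of all $\phi v_i,\phi j_i,\phi u_i$. Given $\Sigma$, the $3k$ vectors remain independent, so each value of $\Sigma$ defines a constellation. Also, $\Sigma$ determines $\phi w_i$ and $\phi z_i$, which are uniform for $1\le i\le k$. Below we omit terms $o(d)$.

We have $H(v_i|\Sigma)=H(j_i|\Sigma)=d\log L$. By (12), $H(w_i|\Sigma)\le d\log L+O(d/L)$. With (13), this gives
$$H(y|\Sigma)\le dk\,(2\log L+O(1/L)),\qquad I(v;y|\Sigma)=dk\log L.$$
For $1\le i<k$, (12) and (13) give
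$$H(z_i|\Sigma)\le d\,(\log L+H(\mathsf u)-\lambda+O(1/L)),$$
$$H(z_i|v_i,\Sigma)=H(j_i|\Sigma)+H(u_{i+1}|\Sigma)\ge d\,(\log L+H(\mathsf u)-\lambda).$$
So $I(v_i;z_i|\Sigma)=O(d/L)$. The triples $(v_i,j_i,u_{i+1})$ are independent given $\Sigma$, and the index $i=k$ leaks at most $d\log L$. Therefore
$$I(v;z|\Sigma)\le d\log L+O(dk/L).$$

Some value of $\Sigma$ has a ratio $g/H(y)$ at least the ratio of the averages. Apply Proposition 1, and let $d\to\infty$ and then $k\to\infty$. We obtain
$$d_\tau\ge\frac{\log L-O(1/L)}{2\log L+O(1/L)}=\frac12-O\Big(\frac1{L\log L}\Big).\qquad∎$$

## Appendix C: Proof of Lemma 1 and Proposition 3

*Lemma 1.* After passing to $\mathcal N/\mathcal M$, it suffices to prove the following statement. Let $A,B:\mathcal K\to\mathcal V$ be any linear maps whose images span $\mathcal V$. Put $\mathcal I_t=(A-tB)\mathcal K$ and $\mathcal I_\infty=B\mathcal K$. If $\dim\mathcal V\ge2k$ and $\dim\mathcal I_t\ge k$ for all $t$, then there are $s_1,\dots,s_k$ with all $As_i,Bs_i$ independent.

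We use induction on $k$, the case $k=0$ being trivial. Let $k\ge1$, and suppose that $As\wedge Bs=0$ for every $s$. Choose $s_0$ with $Bs_0\ne0$, write $As_0=tBs_0$, and put $L=A-tB\ne0$. Polarizing $Ls\wedge Bs=0$ gives $Ls\wedge Bs_0=0$ for all $s$. Then $Bs$ is also a multiple of $Bs_0$ whenever $Ls\ne0$, and such $s$ span $\mathcal K$. So $\dim\mathcal V=1$, a contradiction.

Thus $\mathcal P=\operatorname{span}(As,Bs)$ is a plane for all $s$ in a nonempty open set. Passing to $\mathcal V/\mathcal P$ lowers each $\dim\mathcal I_t$ by one or two. If all these dimensions exceed $k$, induction applies.

Otherwise $\dim\mathcal I_{t_0}=k<\dim\mathcal V$ for some $t_0$. The condition $\mathcal P\subset\mathcal I_{t_0}$ defines a proper subspace of $\mathcal K$, and we choose $s$ outside it. In the quotient, $\mathcal I_{t_0}$ has dimension $k-1$. Together with any other $\mathcal I_t$ it spans the quotient, whose dimension is at least $2k-2$. So every $\mathcal I_t$ has dimension at least $k-1$ there, and induction applies again.

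*Proposition 3.* The stated value is attained by the vectors of Lemma 1, together with $m$ vectors of $\ker B$ whose images span $\mathcal M$.

Conversely, take a feasible pair of value $d$, and let $\mathcal U=\mathcal K\cap(\operatorname{span}\mathbf V\times\operatorname{span}\mathbf W)$. Then $\dim A\mathcal U=d$ and $A\mathcal U\cap B\mathcal U=\{0\}$. Hence $d\le\dim(A-tB)\mathcal U\le r(t)$ for $t\in\mathbb F$. Moreover,
$$d\le\dim A(\mathcal U\cap\ker B)+\dim B\mathcal U\le\min\{r(\infty),\ m+n-d\}.\qquad∎$$

## Appendix D: Proof of Proposition 4

By doubling, we may assume that the channel is real. Fix an achievable rate $R$ and a sufficiently long code. Linear maps act symbol by symbol.

Let $\mathcal K_a$ and $\mathcal K_j$ be the projections of $\mathcal K$ onto the two input spaces. Decompose $X=X_0+X_1$ and $J=J_0+J_1$ orthogonally, with $X_0$ in $\mathcal K_a$ and $J_0$ in $\mathcal K_j$. Put $\Omega=(\lfloor X_1\rfloor,\lfloor J_1\rfloor)$. Given $\Omega$, the pair $(M,X)$ is still independent of $J$.

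We write $\mathsf H$ and $\mathsf I$ for entropy and mutual information after rounding every signal down entrywise, conditioning on $\Omega$, and dividing by $T$. In this appendix, $\lesssim$ hides an additive $O(1)$.

Rounding errors are bounded, and an integer variable with second moment $S$ has entropy at most $\frac12\log(1+S)+O(1)$. So if a signal $U$ is, modulo a fixed $k$-dimensional subspace, a fixed linear function of signals $U_1,U_2,\dots$, then
$$\mathsf H(U|U_1,U_2,\dots)\lesssim k\ell. \tag{14}$$
This also holds without conditioning on $\Omega$.

*Reduction.* Let $Y$ and $Z$ be the noiseless outputs. We have $I(M;Y_d\mid\lfloor Y\rfloor)=O(T)$, because a Gaussian channel with bounded input has bounded capacity. Also $H(\lfloor Z\rfloor\mid Y_e)=O(T)$. Fano's inequality and secrecy then give
$$H(M\mid\lfloor Y\rfloor)=O(T),\qquad H(M\mid\lfloor Z\rfloor)\ge TR-O(T).$$

Put $a=\mathbf H_1X_0\in A\mathcal K$, $b=\mathbf G_2J_0\in B\mathcal K$ and $Z_0=\mathbf G_1X_0+\mathbf H_2J_0$. If $Z=0$, then $(X,-J)\in\mathcal K$. Hence $X_1$, $J_1$ and $Z_0$ are linear functions of $Z$. In turn, $Y$ is a linear function of $(a+b,X_1,J_1)$. It follows that
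$$\mathsf H(M|a+b)\lesssim0,\qquad R\lesssim\mathsf H(M|Z_0). \tag{15}$$
By independence, also $\mathsf H(M|a)=\mathsf H(M|a,b)\lesssim0$.

Let $\Pi$ be a projection with kernel $\mathbf H_2(\mathcal K_j\cap\ker\mathbf G_2)$. Put $\hat a=\Pi\mathbf G_1X_0$ and $\hat b=\Pi\mathbf H_2J_0$, so that $\hat a+\hat b=\Pi Z_0$. If $b=0$ then $\hat b=0$, and if $\hat a=0$ then $a\in\mathcal M$. Thus $\hat b$ is a linear function of $b$, and $a$ is a linear function of $\hat a$ modulo $\mathcal M$.

*The bounds $r(0)$ and $r(1)$.* We have $R\lesssim\mathsf H(a)\lesssim r(0)\ell$. If $Z_0=0$, then $a+b\in\mathcal S_1$. So $R\lesssim\mathsf H(a+b|Z_0)\lesssim r(1)\ell$.

*The bound $r(\infty)$.* Let $\tilde Z=\hat a+\hat b'$, where $\hat b'$ is a fresh copy of $\hat b$ given $\Omega$. The triple $(M,\Omega,\tilde Z)$ has the same law as $(M,\Omega,\Pi Z_0)$. By (15),
$$R\lesssim\mathsf I(M;a+b|\tilde Z)\lesssim\mathsf H(a+b|\tilde Z)-\mathsf H(b).$$
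Modulo $\mathcal S_\infty$, the signal $a+b$ is a linear function of $\hat a$. Also $\mathsf H(\hat a|\tilde Z)\lesssim\mathsf H(\hat b)\lesssim\mathsf H(b)$. Hence $R\lesssim r(\infty)\ell$.

*The bound $(n+m)/2$.* Let $\epsilon_1=\mathsf I(a;a+b|M)$ and $\epsilon_2=\mathsf I(\hat b;\hat a+\hat b)$. Then
$$R\lesssim\mathsf H(a+b)-\mathsf H(a+b|M)\lesssim n\ell-\mathsf H(b)-\epsilon_1,$$
$$R\lesssim\mathsf H(a|\hat a+\hat b)\lesssim m\ell+\mathsf H(\hat b|\hat a+\hat b)\lesssim m\ell+\mathsf H(b)-\epsilon_2.$$
Adding these gives
$$2R+\epsilon_1+\epsilon_2\lesssim(n+m)\ell, \tag{16}$$
which is the last of the four bounds. ∎

## Appendix E: Proof of Lemma 2

We use the following rules for independent variables.

* **(R1)** $\langle Y:N_1+N_2\rangle\le\langle Y:N_1\rangle$. This is data processing, also known as the Kaimanovich–Vershik inequality.
* **(R2)** $\langle Y_1+Y_2:N\rangle\le\langle Y_1:N\rangle+\langle Y_2:N\rangle$ and $\langle Y:U\rangle\le\langle Y:N\rangle+\langle N:U\rangle$. Both follow from (R1).
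* **(R3)** $H(N\pm N')\le2H(N+N')-H(N)$. The plus sign is trivial, and the minus sign is Ruzsa's triangle inequality [14].
* **(R4)** $\langle\sum Y_i:\sum N_i\rangle\le\sum\langle Y_i:N_i\rangle$, where the $Y_i$ may depend on one another. Indeed, the left side is at most $I((Y_i);(Y_i+N_i))$, and these parallel channels have independent noises.

The argument uses only linear inequalities between entropies, and one choice based on their values. It therefore proves the conditional version as well.

*Parameters.* Divide all entropies by $\Lambda$. Write $s=p/q$, and put
$$\epsilon=\delta/5,\qquad\mu=\lceil\log2h\rceil,\qquad k=\lceil\sigma\mu\rceil.$$
For an integer $a\ge1$, let $t_a=2\mu(k+1)a$ and $a^+=\lceil2/\epsilon\rceil t_a^2$. Define $a_0=1$ and $a_{i+1}=2a_i^+$, and set
$$I=\lceil4(1+1/\sigma)/\epsilon\rceil,\qquad K=\lceil4^{k+1}a_I/\epsilon\rceil.$$
The number $a_I$ is bounded by a polynomial in $\mu$ that depends only on $\sigma$ and $\delta$. So $K=O_{\sigma,\delta}(h^{2\sigma+\delta})$, and we can choose $C$ such that $K\langle W:U\rangle\le\epsilon$.

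*Step 1: absorbing dilates.* Let $S_a$ be a sum of $a$ independent copies of $W$. By (R2), $\langle S_K:U\rangle\le\epsilon$, so $H(S_a)\le2$ for $a\le K$. The increments of $H(S_a)$ are nonincreasing by (R1). Hence
$$\langle W:S_a\rangle\le2/a\qquad(1\le a\le K). \tag{17}$$
Write $cW$ as a sum of $c$ equal terms. Then (R1), (R4) and (17) give
$$\langle cW:S_K\rangle\le\frac{2c}{\lfloor K/c\rfloor}\le\frac{4c^2}{K}\qquad(1\le c\le K).$$
With independent copies $S_a^{(i)}$, define
$$V_{a,l}=\sum_{i=0}^l2^iS_a^{(i)},\qquad F_a(l)=H(V_{a,l}).$$
For $a\le a_I$, the squared coefficients of $V_{a,k}$ sum to at most $\epsilon K$. By (R2),
$$\langle V_{a,k}:U\rangle\le4\epsilon+\epsilon=\delta,\qquad F_a(k)\le2. \tag{18}$$

*Step 2: choosing $a$.* The function $F_a(l)$ is nondecreasing in both arguments, and $F_a(0)\ge H(W)$. It is concave in $l$: dropping the term $i=0$ by (R1) and dividing by 2 shows that $F_a(l+1)-F_a(l)\le F_a(l)-F_a(l-1)$.

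Consequently $F_a(\mu)+F_a(k+\mu)\le4(1+1/\sigma)$ for $a\le a_I$. By the pigeonhole principle, some $a=a_i$ with $i<I$ satisfies
$$F_{2a^+}(l+\mu)\le F_a(l+\mu)+\epsilon\qquad\text{for both } l\in\{0,k\}. \tag{19}$$

*Step 3: binary expansion.* Let $l\in\{0,k\}$, and let $\pm$ be the sign of $p$. Expand $q$ and $|p|$ in binary. Then $qV_{a,l}+pV'_{a,l}$ is a sum of at most $t_a$ terms. Each is a copy of $W$ multiplied by $2^i$ or by $\pm2^i$, with $i\le l+\mu$.

Let $N,N'$ be fresh copies of $V_{a^+,l+\mu}$. We can assign to every term its own summand of $N\pm N'$, namely a copy of $S_{a^+/t_a}$ with the same multiplier. By (R1), (R4) and (17),
$$\langle qV_{a,l}+pV'_{a,l}:N\pm N'\rangle\le2t_a^2/a^+\le\epsilon.$$
By (R3) and (19),
$$H(N\pm N')\le2F_{2a^+}(l+\mu)-F_{a^+}(l+\mu)\le F_a(l+\mu)+2\epsilon.$$
Therefore
$$H(V_{a,l}+sV'_{a,l})\le F_a(l+\mu)+3\epsilon. \tag{20}$$

*Step 4: conclusion.* Take $V=V_{a,k}$. Then (18) gives (6). Concavity gives
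$$F_a(k+\mu)-F_a(k)\le\frac{\mu}{k}\big(F_a(k)-H(W)\big),$$
so (20) with $l=k$ gives (7). Concavity and monotonicity give
$$F_a(\mu)-H(W)\le\max\{1,\mu/k\}\big(F_a(k)-H(W)\big).$$
Since $H(W+sW')\le H(V_{a,0}+sV'_{a,0})$, (20) with $l=0$ gives (8). ∎

## Appendix F: Proof of Proposition 5

Keep the setting of Appendix D, and put $\Delta=\bar d\,\ell-R$. By (16), $0\le\epsilon_1+\epsilon_2\le2\Delta+O(1)$.

*Reduction to integer vectors.* Let $\nu=n-r(\tau)=e+\rho$, and let $\pi:\mathcal N\to\mathbb R^\nu$ be linear with kernel $\mathcal S_\tau$. If $\hat a+\hat b=0$, then $(X_0,\mathbf w-J_0)\in\mathcal K$ for some $\mathbf w\in\ker\mathbf G_2$, and so $a+\tau b\in\mathcal S_\tau$. Thus $\pi a+\tau\pi b$ is a linear function of $\hat a+\hat b$. Setting $X_0=0$ shows that $\pi b$ is a linear function of $\hat b$.

Put $\xi=\lfloor\pi a\rfloor$ and $\zeta=\lfloor\pi b\rfloor$, and write $s=p/q$. The entries of $\xi+s\zeta-\lfloor\pi a+\tau\pi b\rfloor$ lie in $q^{-1}\mathbb Z$. They have bounded average second moment, because $|s-\tau|\le P^{-1/2}$. This difference therefore has entropy $O(T\log2h)$.

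From now on, entropies are conditional on $\Omega$ and divided by $T\ell$, with no further rounding. A subscript $M$ denotes additional conditioning on $M$. Put
$$\varepsilon=(2\Delta+C_0\log2h)/\ell,$$
where $C_0$ is a sufficiently large constant depending on the channel. The bounds on $\epsilon_1$ and $\epsilon_2$, together with (14) and (15), give
$$\langle\xi:\zeta\rangle_M\le\varepsilon,\qquad\langle s\zeta:\xi\rangle\le\varepsilon,\qquad I(M;\xi+s\zeta)\le\varepsilon, \tag{21}$$
$$I(M;\xi+\zeta)\ge e/2-\varepsilon,\qquad H(\xi+\zeta)\le\nu+\varepsilon. \tag{22}$$
The first part of (22) holds because $\pi$ discards only $r(\tau)$ dimensions, and $\bar d-r(\tau)=e/2$.

Fix $\sigma$ with $\kappa<2\sigma<\kappa'$, and put $\sigma_1=\min\{1,\sigma\}$. Let $0<\delta<\min\{1,\kappa'-2\sigma\}$, and let $C$ be the constant of Lemma 2. Suppose that
$$\varepsilon\le\min\{\delta,1/C\}\,h^{-\kappa'}. \tag{23}$$
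We derive a contradiction for small $\delta$. Below, $\lesssim$ hides an additive $O(\delta)$ whose constant depends only on $\sigma$ and $N_b$. Lemma 2 is applied with $\Lambda=\nu+1$. Define
$$\beta=H(\zeta),\qquad\alpha=H(\xi+\zeta)-\beta,\qquad\gamma=H(\xi)-\beta.$$
By (22),
$$e/2\lesssim\alpha,\qquad\alpha+\beta\lesssim e+\rho. \tag{24}$$

*Step 1: absorption at the eavesdropper.* By the third and first parts of (21),
$$\alpha+\beta\le H(\xi+\zeta+s\zeta')\lesssim H_M(\xi+\zeta+s\zeta')\lesssim H(\zeta+s\zeta'). \tag{25}$$
Apply Lemma 2 with $U=\xi$ and $W=s\zeta$. By (6), the resulting sum has entropy $\lesssim H(\xi)$. Then (8) and (25) give
$$\sigma_1\alpha\lesssim\gamma. \tag{26}$$

*Step 2: absorption at the legitimate receiver.* The third part of (21) gives
$$\gamma\le H(\xi+s\zeta)-\beta\lesssim\langle\xi:s\zeta\rangle_M\le H_M(\xi). \tag{27}$$
Apply Lemma 2 conditionally on $M$, with $U=\zeta$ and $W=\xi$. For the resulting $V$, put $g=H_M(V)$ and $f=\langle sV':V\rangle_M$. By (6), (7) and (27),
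$$g\le H_M(V+\zeta)\lesssim\beta,\qquad\gamma+\sigma f\lesssim g. \tag{28}$$

We need two lower bounds on $f$. First, $V$ has a copy of $\xi$ as a summand. So (27), (R2) and (6) give
$$\gamma\lesssim\langle V:s\zeta\rangle_M\le\langle V:sV'\rangle_M+\langle sV':s\zeta\rangle_M\lesssim f. \tag{29}$$
Second, put $Q=V+\zeta$ and $Q'=V'+\zeta'$. By (28) and (25),
$$\begin{aligned}g-f&=H_M(V\mid V+sV')=H_M(Q\mid Q+sQ',\zeta,\zeta')\\&\le H_M(Q\mid Q+sQ')=2H_M(Q)-H_M(Q+sQ')\\&\lesssim2\beta-H(\zeta+s\zeta')\lesssim\beta-\alpha.\end{aligned} \tag{30}$$

*Step 3: the contradiction.* If $\sigma\ge1$, then (26), (28) and (29) give
$$(1+\sigma)\alpha\lesssim\gamma+\sigma f\lesssim\beta.$$
If $\sigma<1$, then (26), (28) and (30) give
$$\sigma\alpha\lesssim\gamma\lesssim(1-\sigma)g+\sigma(g-f)\lesssim\beta-\sigma\alpha.$$
In both cases $(\sigma+\sigma_1)\alpha\lesssim\beta$. With (24), this yields
$$\sigma+\sigma_1\lesssim1+2\rho/e.$$
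But $2\sigma>\kappa$ and (5) imply $\sigma+\sigma_1>1+2\rho/e$. So (23) fails once $\delta$ is small enough in terms of $\kappa'$ and $N_b$. That is,
$$2\Delta>\min\{\delta,1/C\}\,h^{-\kappa'}\ell-C_0\log2h$$
for every achievable rate $R$, which proves the proposition. ∎
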